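\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Positivity via local degrees]{Positivity, total mutability and a strongly positive basis in generalized cluster algebras via local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an exchange matrix and a vector $h\in\Z^n$ we attach a series $F_h$ whose coefficients count solutions of explicit polynomial equations. No symmetrizer is needed. We obtain:

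(i) Laurent positivity for generalized cluster algebras, that is, with polynomial exchange relations, beyond the skew-symmetrizable case. It holds for every sign-skew-symmetric matrix of size three, total or not. It also holds for a class $\mathscr C$ which contains the acyclic matrices and is closed under mutations and triangular extensions.

(ii) Every matrix in $\mathscr C$ is totally sign-skew-symmetric.

(iii) In these cases the cluster monomials belong to a strongly positive basis of an algebra of universally positive generators.

We also show that Fei's saturation conjecture for $F$-polynomials is false, already for quivers with three vertices. Our positivity theorem does not cover every totally sign-skew-symmetric matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}
Fomin and Zelevinsky \cite{FZ1} defined cluster algebras for totally sign-skew-symmetric (TSSS) matrices. They conjectured that Laurent expansions of cluster variables have non-negative coefficients. This was proved by Lee and Schiffler \cite{LS} for skew-symmetric matrices, by Gross, Hacking, Keel and Kontsevich \cite{GHKK} for skew-symmetrizable ones, and by Huang and Li \cite{HL} for acyclic ones.

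Li and Pan \cite{LP} state positivity for all TSSS matrices. They derive it from a family of polytope functions $\rho_h$, $h\in\Z^n$, which they also use to obtain a strongly positive basis and to address two conjectures of Fei \cite{F1}. In another direction, Chekhov and Shapiro \cite{CS} replaced the exchange binomials by polynomials. Burcroff, Lee and Mou \cite{BLM} proved positivity for these generalized cluster algebras when the matrix is skew-symmetrizable.

We construct functions $\beta_h$ that play the role of the $\rho_h$. Each coefficient is a number of solutions of a polynomial system, so it is non-negative by definition. The work lies in proving that these numbers obey the mutation rule. This goes beyond \cite{LP,BLM} in two ways. First, it allows polynomial exchange relations and non-symmetrizable matrices at the same time. Second, totality is not a hypothesis: in rank three it is unnecessary, and for the class $\mathscr C$ defined below it is a conclusion. For acyclic matrices, totality was asked for in \cite{BFZ} and proved in \cite{HL}.

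The statement one would most like is positivity for all TSSS generalized cluster algebras. We do not reach it, and our theorem does not contain the TSSS statement of \cite{LP}. Remark \ref{limit} identifies the obstacle. We use no result of \cite{LP}. Indeed, Theorem \ref{sat} is a counterexample to the saturation statements made there in Theorem 4.4(i) and Corollary 4.6(ii).

Several ideas come from earlier work. That such coefficients should count rational curves is the point of view of \cite{GHKK} and of Keel and Yu \cite{KY}. Fei \cite{F2} recently computed theta products on the mirrors of Laurent phenomenon algebras by polynomial congruences. Our equations are of Bethe ansatz type, and the passage to complementary roots in Lemma \ref{swap} is modelled on the reproduction procedure of Mukhin and Varchenko \cite{MV}. Identity \eqref{key} has the shape familiar from \cite{FZ4,DWZ}. Triangular extensions were used to produce maximal green sequences in \cite{CL}.

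\subsection{Notions and notations}
Put $[x]_+=\max(x,0)$, and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. All square matrices are integral with zero diagonal. A matrix $B=(b_{ij})$ is \textbf{sign-skew-symmetric} (SSS) if $\sgn b_{ij}=-\sgn b_{ji}$ for all $i,j$.

Each index $k$ carries a fixed \textbf{degree} $r_k\geq1$. The mutation $B'=\mu_kB$ of an SSS matrix changes the signs in row $k$ and column $k$. For $i,j\neq k$ it is given by
\begin{equation}\label{mutB}
\begin{split}
b'_{ij}-b_{ij}&=r_kb_{ik}[\sgn(b_{ik})b_{kj}]_+\\
&=r_k(b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj})=r_k([b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+).
\end{split}
\end{equation}
The result has zero diagonal but need not be SSS. The matrix $B$ is TSSS if all its iterated mutations are SSS. Mutation commutes with $B\mapsto-B$ and with $B\mapsto B^\top$. A vector $h\in\Z^n$ is mutated as an extra column:
\begin{equation}\label{muth}
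h'_k=-h_k,\qquad h'_j=h_j+r_k(b_{jk}[h_k]_++[-b_{jk}]_+h_k)\quad(j\ne k).
\end{equation}

We follow the conventions of \cite{N} for seeds. Let $\P$ be a semifield. A \textbf{seed} $(X,Y,B,Z)$ consists of a cluster $X=(x_1,\dots,x_n)$, a tuple $Y\in\P^n$, an SSS matrix $B$, and polynomials
\[Z_k(u)=\sum_{a=0}^{r_k}p_{k,a}u^a,\qquad p_{k,a}\in\P,\quad p_{k,0}=p_{k,r_k}=1.\]
Put $\hat y_j=y_j\prod_ix_i^{b_{ij}}$. Mutation in direction $k$ replaces $B$ by $\mu_kB$ and $Z_k$ by $Z_k'(u)=u^{r_k}Z_k(1/u)$. It keeps $x_j$ and $Z_j$ for $j\ne k$, and sets
\begin{gather}
x_kx_k'=\prod_ix_i^{r_k[-b_{ik}]_+}\cdot\frac{Z_k(\hat y_k)}{Z_k|_\P(y_k)},\label{mutx}\\
y_k'=y_k^{-1},\qquad y_j'=y_jy_k^{r_k[b_{kj}]_+}Z_k|_\P(y_k)^{-b_{kj}}\quad(j\neq k).\label{muty}
\end{gather}
Substitution shows that the $\hat y_j$ obey \eqref{muty} with ordinary addition. Ordinary cluster algebras are the case $r_1=\dots=r_n=1$. A \textbf{cluster monomial} is $X^h$ with $h\in\N^n$, for some cluster $X$. A mutation sequence is \textbf{admissible} if all matrices along it are SSS.

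A \textbf{triangular extension} of $B_1$ and $B_2$ is an SSS matrix on $I_1\sqcup I_2$ with diagonal blocks $B_1,B_2$, such that $b_{ij}\geq0$ for $i\in I_1$ and $j\in I_2$. No relation between the sizes of $b_{ij}$ and $b_{ji}$ is required.

Call a skew-symmetrizable matrix \textbf{reddening} if each $-e_j$ is sent into $\N^n$ by some sequence of mutations \eqref{muth}. For ordinary cluster algebras this says that each $-e_j$ is a $g$-vector of a cluster monomial, which holds when there is a reddening sequence.

Let $\mathscr C$ be the smallest class that contains the reddening skew-symmetrizable matrices and is closed under mutations and triangular extensions. It contains the $1\times1$ zero matrix, and hence every acyclic SSS matrix, with arbitrary degrees.

\subsection{Main contents}
Section 2 collects facts on local degrees. In Section 3 we construct $F_h$ for matrices that we call \emph{clean}, and prove its mutation rule. Section 4 treats cluster variables. In Section 5 we show that many matrices are clean, which gives our main result.

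\smallskip\noindent$\spadesuit$ \textbf{(Theorem \ref{final})} \emph{Consider a seed over any semifield, with any degrees. Assume that (a) $n\leq3$, or (b) $B$ is skew-symmetrizable, or (c) $B\in\mathscr C$. Then every cluster monomial reached by an admissible sequence lies in $\N\P[X^{\pm1}]$. In case (c), $B$ is TSSS.}

\smallskip
Case (b) is the theorem of \cite{BLM}, with a different proof. Section 6 concerns products.

\smallskip\noindent$\spadesuit$ \textbf{(Theorem \ref{basis})} \emph{In these three cases, with principal coefficients, the cluster monomials belong to a seed-independent set of positive Laurent polynomials which is a $\Z\P$-basis of an algebra and has structure constants in $\N\P$.}

\smallskip
The counterexample in Section 4 is independent of the rest.

\smallskip\noindent$\spadesuit$ \textbf{(Theorem \ref{sat})} \emph{For each $a\geq2$ there is a cluster variable of a quiver with three vertices, with $F$-polynomial $F$, and a lattice point $\nu$ of the Newton polytope of $F$, such that $y^{k\nu}$ does not occur in $F^k$ for $1\leq k<a$.}

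\section{Some facts on local degrees}
Let $V$ be a reduced complex analytic space of pure dimension $d$, and let $f\colon V\to\C^d$ be holomorphic. Suppose that $x\in V$ is isolated in its fibre. The \textbf{local degree} $\deg_xf$ is the number of preimages near $x$ of a general point near $f(x)$. For $d=0$ it is $1$. We set $\deg_xf=0$ when $x$ is a point of an ambient space that does not lie on $V$.

The following facts are standard; see \cite[Chapter 6 and its appendix]{Mu} and \cite[\S\S4.3, 7.1]{Fu}.
\begin{itemize}
\item[(D1)] $\deg_xf$ is the Hilbert--Samuel multiplicity of the ideal of $\mathcal O_{V,x}$ generated by the components of $f-f(x)$. Thus it depends only on this ideal.
\item[(D2)] For every $w$ near $f(x)$, the local degrees at the points of $f^{-1}(w)$ near $x$ add up to $\deg_xf$.
\item[(D3)] Local degrees multiply under products of maps.
\item[(D4)] Let $V$ be an irreducible algebraic variety and $f=(\epsilon,g)$ a morphism with $\epsilon(x)=0$ and $\epsilon\not\equiv0$. Then $\deg_xf=\sum_W\ord_W(\epsilon)\deg_x(g|_W)$, where $W$ runs over the irreducible components of $\{\epsilon=0\}$. The order $\ord_W(\epsilon)$ depends only on the analytic germ at a general point of $W$.
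\end{itemize}

For a monic polynomial $P\in\C[s]$ of degree $N$, we identify $\C[s]/(P)$ with $\C^N$, using representatives of degree less than $N$. Let $P$ and $\eta\in\C[s]/(P)$ vary holomorphically. Multiplying $\eta$ by a holomorphically varying unit of $\C[s]/(P)$ changes its coordinates by an invertible holomorphic matrix. It therefore does not change the ideal they generate.

\section{The variety associated to an integer vector and the series $F_h$}

\subsection{Outline of the idea}
In rank one, the function with leading term $x^h$ should be $x^hZ(\hat y)^{[-h]_+}$. For small $\eta$, the equation $1+\eta s^h=0$ has $[-h]_+$ roots near $0$. Expanding $Z^{[-h]_+}$ amounts to giving each root a colour $a\in\{0,\dots,r\}$, where colour $0$ means that the root is not chosen.

In higher rank there is one such equation for each index. The roots chosen for the index $j$ enter the equation for the index $k$ with exponent $b_{kj}$. Mutation at $k$ will reverse the colours of the roots of the $k$-th equation.

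\subsection{Construction of $F_h$}
Fix a matrix $B$, not necessarily SSS, and $h\in\Z^n$. A \textbf{type} is a family $\m=(m_{k,a})$ of non-negative integers, with $1\leq k\leq n$ and $1\leq a\leq r_k$. Put
\[N_k=\sum_am_{k,a},\qquad \nu_k=\sum_aa\,m_{k,a},\qquad N=\sum_kN_k,\qquad p^\m=\prod p_{k,a}^{m_{k,a}}.\]
A \textbf{configuration} $P$ of type $\m$ is a family of monic polynomials $P_{k,a}\in\C[s]$ of degrees $m_{k,a}$. The roots of $P_{k,a}$ are called \textbf{$k$-particles of colour $a$}. Put
\[P_k=\prod_aP_{k,a},\qquad Q_k=\prod_aP_{k,a}^a,\qquad R_k=s^{h_k}\prod_jQ_j^{b_{kj}}=\frac{A_k}{C_k},\]
where
\[A_k=s^{[h_k]_+}\prod_jQ_j^{[b_{kj}]_+},\qquad C_k=s^{[-h_k]_+}\prod_jQ_j^{[-b_{kj}]_+}.\]

A \textbf{simple solution} is a pair $(P,\eta)$, with $\eta_k\in\C[s]/(P_k)$, such that all particles are distinct and non-zero and
\begin{equation}\label{bethe}
1+\eta_kR_k=0\quad\text{at every root of }P_k\qquad(1\leq k\leq n).
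\end{equation}
These equations determine $\eta$ as a rational function of $P$. Let $V_\m(B,h)\subset\C^N\times\C^N$ be the closure of the set of simple solutions. It is an irreducible variety of dimension $N$, with a morphism $\eta\colon V_\m(B,h)\to\C^N$. On the whole variety, $P_k$ divides $C_k+\eta_kA_k$.

\begin{Lemma}\label{split}
Fix a point of $\C^N\times\C^N$. Group its particles by their positions $\sigma\in\C$, with types $\m^\sigma$. Near this point there is an isomorphism
\[V_\m(B,h)\cong V_{\m^0}(B,h)\times\prod_{\sigma\neq0}V_{\m^\sigma}(B,0).\]
It is given by the factorizations $P_{k,a}=\prod_\sigma P_{k,a}^\sigma$ and by $\eta_k^\sigma=u_k^\sigma\eta_k \bmod P_k^\sigma$. Here the unit $u_k^\sigma$ is the product of the factors of $R_k$ that belong to positions other than $\sigma$, and $s^{h_k}$ belongs to the position $0$.
\end{Lemma}
\begin{proof}
Factorization into coprime monic factors is locally biholomorphic. By the Chinese remainder theorem, the stated map is therefore a local biholomorphism of the ambient spaces. It matches the simple solutions, and hence their closures.
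\end{proof}

\begin{Definition}
The matrix $B$ is \textbf{clean} if the following holds for every $k$ and $\m$: a point of $V_\m(B,0)$ with $\eta_j=0$ for all $j\neq k$ has only $k$-particles.
\end{Definition}

If $h=0$ and there are only $k$-particles, then $\eta_k=-1$. So for clean $B$ and $\m\ne0$, the map $\eta$ has no zero on $V_\m(B,0)$. By Lemma \ref{split}, the only possible zero of $\eta$ on $V_\m(B,h)$ is the point $o$ where $\eta=0$ and all particles are at $0$. For clean $B$ we may therefore define
\[c_\m=\deg_o\eta,\qquad F_h=F_h^B=\sum_\m c_\m\,p^\m y^{\nu(\m)}\in\N[p][[y_1,\dots,y_n]].\]
Here the $y_j$, and the $p_{k,a}$ with $0<a<r_k$, are indeterminates. In words, $c_\m$ is the number of solutions of \eqref{bethe} near the origin for a general small $\eta$.

\subsection{Main theorem on $F_h$}
Fix an index $k$. For $\kappa=(\kappa_j)_{j\neq k}\in\N^{n-1}$ put
\[\alpha=[h_k]_++\sum_j[b_{kj}]_+\kappa_j,\qquad \gamma=[-h_k]_++\sum_j[-b_{kj}]_+\kappa_j,\qquad \ell=\min(\alpha,\gamma).\]
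We say that $\m$ \emph{lies over} $\kappa$ if $\nu_j=\kappa_j$ for all $j\neq k$. In that case $\deg A_k=\alpha$ and $\deg C_k=\gamma$.

For $\tau>0$, let $o_\tau$ be the point where all particles are at $0$, $\eta_k=\tau$, and $\eta_j=0$ for $j\neq k$. When it is defined, put $d_\m(\tau)=\deg_{o_\tau}\eta$. The polynomial $s^\gamma+\tau s^\alpha$ vanishes at $0$ to order exactly $\ell$. Hence $d_\m(\tau)=0$ unless $N_k\leq\ell$.

\begin{Lemma}\label{string}
Let $B$ be clean. Then $d_\m=d_\m(\tau)$ is defined and independent of $\tau>0$, and
\[F_h=\sum_\kappa y^\kappa Z_k(y_k)^{\gamma-\ell}G_\kappa(y_k),\qquad\text{where}\quad G_\kappa(u)=\sum_{\m\text{ over }\kappa}d_\m\,p^\m u^{\nu_k}.\]
\end{Lemma}
\begin{proof}
Consider the fibre where $\eta_k=\tau$ and $\eta_j=0$ for $j\ne k$. By Lemma \ref{split} and cleanness, all $j$-particles with $j\neq k$ are at $0$ on this fibre. Hence $P_k$ divides $s^\gamma+\tau s^\alpha$, and the fibre is finite. The non-zero roots of this polynomial stay away from $0$ as $\tau$ varies in a compact subset of $(0,\infty)$. By (D2), $d_\m(\tau)$ is locally constant, and so constant.

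Now let $\tau$ be small. Then $s^\gamma+\tau s^\alpha$ has exactly $\gamma-\ell$ non-zero roots near $0$, and they are simple. A point of the fibre near $o$ is specified by colouring these roots with $0,\dots,r_k$, where colour $0$ means that the root is not a particle. The other particles are at $0$; let $\m^0$ be their type.

Apply Lemma \ref{split} at such a point. Each factor with $\sigma\neq0$ is a smooth curve, whose coordinate is the position $s_\sigma$ of its one particle. We have $u_k^0=1$ because $b_{kk}=0$. So the ideal of the fibre is generated by $\eta_j^0$ for $j\ne k$, by $\eta_k^0-\tau$, and by the functions $\tau+1/R_k(s_\sigma)$.

At our point $1/R_k=s^{\gamma-\alpha}$, which has non-zero derivative at $\sigma$. Hence the last functions can replace the $s_\sigma$ as coordinates. By (D1) and (D3), the local degree at this point is $d_{\m^0}$. By (D2), $c_\m$ is the sum of these numbers over the colourings. The generating function of the colourings is $Z_k(y_k)^{\gamma-\ell}$.
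\end{proof}

Suppose now that $B$ is also SSS. A prime marks the objects attached to $B'=\mu_kB$, to $h'$, and to $p'_{k,a}=p_{k,r_k-a}$. Note that $\alpha'=\gamma$ and $\gamma'=\alpha$.

\begin{Lemma}\label{swap}
Let $B$ be clean and SSS, with no assumption on $B'$. Then the numbers $d'_\m$ are defined and independent of $\tau$, and $G'_\kappa(u)=u^{r_k\ell}G_\kappa(1/u)$.
\end{Lemma}
\begin{proof}
In this proof only, we allow $k$-particles of colour $0$. They count towards $P_k$ and $N_k$ but not towards $Q_k$. If $N_k=0$, we represent $\eta_k$ by the constant $\tau$. Write $A=A_k$, $C=C_k$ and $r=r_k$.

\emph{Step 1: adding the missing roots.} This step uses no hypothesis on the matrix. Let $\m$ have no colour $0$ and satisfy $N_k<\ell$. Let $\m^+$ be obtained by adding $\ell-N_k$ particles of colour $0$. We claim that $d_{\m^+}(\tau)=d_\m(\tau)$, where either side is defined if the other is.

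On $V_\m\times\{\xi\in\C[s]:\deg\xi<\ell-N_k\}$, put $\eta_k^+=\eta_k+P_k\xi$. At $(o_\tau,0)$ the polynomial $(C+\eta_k^+A)/P_k$ vanishes at $s=0$ to order $\ell-N_k$. Near that point, let $P_{k,0}$ be its monic factor whose roots are near $0$. This factor depends holomorphically on the point. So $(P,\eta,\xi)\mapsto(P,P_{k,0},\eta^+)$ embeds our germ into the ambient space of $V_{\m^+}$. The image contains every simple solution of type $\m^+$ near $o_\tau$.

Conversely, simple solutions are dense in the image. To see this, take $(P,\eta)$ simple. Then $A$ is coprime to $(C+\eta_k^+A)/P_k$. Varying the constant term of $\xi$ adds a multiple of $A$ to this quotient. For a general multiple, its roots are simple and avoid $0$ and the other particles.

Thus the image is the germ of $V_{\m^+}$. Since $P_k$ is monic, the coefficients of $\eta_k^+-\tau$ generate the same ideal as those of $\eta_k-\tau$ and $\xi$. The claim follows from (D1) and (D3).

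\emph{Step 2: reversing the colours.} Now let $N_k=\ell$, with colour $0$ allowed. Put $P'_{k,a}=P_{k,r-a}$ and keep the other polynomials. Then $P'_k=P_k$, $Q'_k=P_k^r/Q_k$ and $R'_k=1/R_k$. For $j\neq k$, formulas \eqref{mutB} and \eqref{muth} give
\[R_j'=R_j\,(E_j/P_k)^{rb_{jk}},\qquad E_j=\begin{cases}A&\text{if }b_{jk}\geq0,\\ C&\text{if }b_{jk}<0.\end{cases}\]

Let $W$ be the quotient in the division of $C+\eta_kA$ by $P_k$. At $o_\tau$ both $W$ and $\eta_k$ are non-zero at $s=0$. Suppose that the equations \eqref{bethe} for the index $k$ hold, so that $C+\eta_kA=P_kW$. Consider a $j$-particle, and recall that $B$ is SSS.
\begin{itemize}
\item If $b_{jk}>0$, then $b_{kj}<0$. So $C$ vanishes at the particle, and $A/P_k=W/\eta_k$ there.
\item If $b_{jk}<0$, then $A$ vanishes at the particle, and $C/P_k=W$ there.
\end{itemize}
Accordingly, put $U_j=(W/\eta_k)^{rb_{jk}}$ or $U_j=W^{rb_{jk}}$, and put $U_j=1$ if $b_{jk}=0$. Then $R_j'=U_jR_j$ at every $j$-particle. Define
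\[\eta'_k=\eta_k^{-1}\bmod P_k,\qquad \eta'_j=U_j^{-1}\eta_j\bmod P_j\quad(j\neq k).\]

The map $(P,\eta)\mapsto(P',\eta')$ is a biholomorphism from a neighbourhood of $o_\tau$ to a neighbourhood of $o_{1/\tau}$ in the ambient spaces. Indeed, it is invertible in $(P,\eta_k)$, and linear and invertible in each remaining $\eta_j$. It matches the simple solutions of the two systems, and hence their closures. Moreover $\eta'_k-\tau^{-1}$ and $\eta_j'$ are unit multiples of $\eta_k-\tau$ and $\eta_j$. By (D1), the two local degrees agree.

Reversal of colours replaces $\nu_k$ by $r\ell-\nu_k$ and preserves the weight $p^\m$. Applying Step 1 on both sides proves the lemma.
\end{proof}

\begin{Theorem}\label{main}
Let $B$ be clean.

(i) $F_h$ has constant term $1$, and $F_h=1$ for $h\in\N^n$.

(ii) Suppose that $B$ is SSS and that $F_h$ is a polynomial. Then
\[\widetilde F(y)=\sum_\kappa y^\kappa Z'_k(y_k)^{\alpha-\ell}G'_\kappa(y_k)\]
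is a polynomial. With $y'$ given by \eqref{muty} for ordinary addition,
\begin{equation}\label{key}
\widetilde F(y')=F_h(y)\,Z_k(y_k)^{h_k}\,y_k^{-r_k[h_k]_+}.
\end{equation}
If $B'$ is clean, then $\widetilde F=F^{B'}_{h'}$.
\end{Theorem}
\begin{proof}
(i) The variety of type $\m=0$ is a point, so $c_0=1$. Let $h\in\N^n$. The substitution $\eta_k\mapsto s^{h_k}\eta_k\bmod P_k$ maps $V_\m(B,h)$ into $V_\m(B,0)$ and fixes $o$. By cleanness, $o\notin V_\m(B,h)$ for $\m\neq0$.

(ii) Only finitely many $G_\kappa$ are non-zero, so $\widetilde F$ is a polynomial by Lemma \ref{swap}. Write $Z=Z_k(y_k)$ and $r=r_k$. Then
\[y'^\kappa=y^\kappa y_k^{r(\alpha-[h_k]_+)}Z^{h_k+\gamma-\alpha},\quad Z_k'(y_k')=y_k^{-r}Z,\quad G'_\kappa(y_k')=y_k^{-r\ell}G_\kappa(y_k).\]
Hence the term of $\widetilde F(y')$ indexed by $\kappa$ is $y_k^{-r[h_k]_+}Z^{h_k}\cdot y^\kappa Z^{\gamma-\ell}G_\kappa(y_k)$. Lemma \ref{string} gives \eqref{key}. The last assertion is Lemma \ref{string} for $B'$.
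\end{proof}

\section{Special case: cluster variables}

\subsection{A counting formula and positivity}
For a seed with clean matrix and a vector $h$ such that $F_h$ is a polynomial, define
\[\beta_h=X^h\,\frac{F_h(\hat y)}{F_h|_\P(y)}\in\N\P[X^{\pm1}].\]

\begin{Theorem}\label{path}
Consider an admissible mutation sequence along which all matrices are clean. If $\beta_h$ is defined at one seed of the sequence, then it is defined and equal to the same element at all of them, with $h$ transformed by \eqref{muth}. In particular, every cluster monomial of the last seed equals some $\beta_h$ of the first seed.
\end{Theorem}
\begin{proof}
It suffices to treat one mutation. By \eqref{muth} and \eqref{mutx},
\[X'^{h'}=X^h\Big(\frac{\hat y_k}{y_k}\Big)^{r_k[h_k]_+}\Big(\frac{Z_k(\hat y_k)}{Z_k|_\P(y_k)}\Big)^{-h_k}.\]
Both sides of \eqref{key} are subtraction-free. So \eqref{key} may be evaluated at $\hat y$ in the ambient field, and at $y$ in $\P$. The resulting extra factors cancel those in the display, and so $\beta'_{h'}=\beta_h$. Finally, $\beta_h=X^h$ for $h\in\N^n$ by Theorem \ref{main}(i).
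\end{proof}

\subsection{On the saturation conjecture}
In this subsection all degrees are $1$. Fei \cite{F1} conjectured that every lattice point of the Newton polytope of the $F$-polynomial of a cluster monomial is the exponent of one of its terms. He proved this when the initial quiver is acyclic.

\begin{Theorem}\label{sat}
Let $a\geq2$ and
\[B=\begin{pmatrix}0&a&-a\\-a&0&a^2\\a&-a^2&0\end{pmatrix}.\]
Let $F$ be the $F$-polynomial of the last cluster variable produced by mutating at $1,2,3,1$ in this order. Then $\nu=(a,1,1)$ lies in the Newton polytope of $F$, but $y^{k\nu}$ does not occur in $F^k$ for $1\leq k<a$.
\end{Theorem}
\begin{proof}
Write $\Phi_i$ for the current $F$-polynomials. We use the recursion of \cite[Proposition 5.1]{FZ4}. When the $c$-vector $c_k$ is non-negative, it reads
\[\Phi_k\Phi_k'=y^{c_k}\prod_i\Phi_i^{[b_{ik}]_+}+\prod_i\Phi_i^{[-b_{ik}]_+},\]
with $c_k'=-c_k$ and $c_j'=c_j+[b_{kj}]_+c_k$ for $j\neq k$.

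The first mutation gives $\Phi_1=1+y_1$, the $c$-vectors $-e_1,\ ae_1+e_2,\ e_3$, and the entries $b_{21}=b_{13}=a$, $b_{23}=0$. The next two mutations give
\[\Phi_2=y_1^ay_2+(1+y_1)^a,\qquad \Phi_3=1+y_3(1+y_1)^a.\]
At this point $c_1=(a^2-1)e_1+ae_2$, $b_{21}=-a$ and $b_{31}=a$. Therefore
\[F=\frac{y_1^{a^2-1}y_2^a\big(1+y_3(1+y_1)^a\big)^a+\big(y_1^ay_2+(1+y_1)^a\big)^a}{1+y_1}.\]

The constant term is $1$. The part of degree $a$ in $y_3$ is $y_1^{a^2-1}y_2^ay_3^a(1+y_1)^{a^2-1}$, which contains $y^{a\nu}$. So $\nu$ lies in the Newton polytope. On the other hand, every term of $F$ that involves $y_3$ is divisible by $y_2^a$. The same is then true of $F^k$, which excludes $y^{k\nu}$ for $1\leq k<a$.
\end{proof}

Thus saturation fails one mutation away from an acyclic quiver, and no uniform dilation factor restores it. Three vertices are the fewest possible, by Fei's theorem. The example does not bear on his other conjecture, that the coefficient $1$ occurs only at vertices.

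\section{Clean matrices and total mutability}

\subsection{A criterion by weights}
\begin{Proposition}\label{energy}
Suppose that there are $\lambda_1,\dots,\lambda_n>0$ with $\lambda_ib_{ij}+\lambda_jb_{ji}\geq0$ for all $i,j$. Then $B$ is clean.
\end{Proposition}
\begin{proof}
Take a simple solution with $h=0$. Let the particle $v$ have position $s_v$, index $i(v)$ and colour $a_v$. Its equation gives
\[|\eta_{i(v)}(s_v)|\prod_{w\neq v}|s_v-s_w|^{a_wb_{i(v)i(w)}}=1.\]
Raise this to the power $\lambda_{i(v)}a_v$ and multiply over all $v$:
\[\prod_v|\eta_{i(v)}(s_v)|^{\lambda_{i(v)}a_v}\prod_{\{v,w\}}|s_v-s_w|^{a_va_w(\lambda_{i(v)}b_{i(v)i(w)}+\lambda_{i(w)}b_{i(w)i(v)})}=1.\]
All exponents are non-negative, so every factor is bounded along a convergent sequence of simple solutions. Hence no factor tends to $0$. In the limit, $\eta_j\neq0$ whenever there is a $j$-particle.
\end{proof}

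\subsection{A criterion preserved by mutation}
Call $B$ \textbf{bounded} if it is clean and every $F_h^B$ is a polynomial. We will detect this property by polynomials that come from $B^\top$.

Let $g\in\Z^n$ and $H\in\C[y_1,\dots,y_n]$. Given $l$, write $H=\sum_\kappa y^\kappa H_\kappa(y_l)$ with $\kappa=(\kappa_i)_{i\neq l}$. We call $H$ \textbf{$(B,g)$-regular in direction $l$} if every $H_\kappa$ is divisible by
\[(1+y_l)^{r_l[-g_l-\sum_i\kappa_ib_{il}]_+}.\]
It is \textbf{$(B,g)$-regular} if this holds in all directions.

For $1\leq a\leq r_l$, an \textbf{$(l,a)$-germ} for $B$ is a tuple $z=(z_1,\dots,z_n)$ of meromorphic germs at a point of $\C$, such that $\ord z_i\geq ab_{il}$ for all $i$ and $z_l$ takes the value $-1$ at that point.

\begin{Lemma}\label{germ}
If $H$ is $(B,g)$-regular in direction $l$, then $\ord H(z)\geq-ag_l$ for every $(l,a)$-germ $z$. Conversely, $H$ is $(B,g)$-regular in direction $l$ if this inequality holds, with $a=r_l$, for the germs $z_l=-1+s$, $z_i=t_is^{r_lb_{il}}$ $(i\neq l)$ at $s=0$ with general constants $t_i$.
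\end{Lemma}
\begin{proof}
Put $e=\sum_i\kappa_ib_{il}$. The term indexed by $\kappa$ has order at least $ae+r_l[-g_l-e]_+\geq-ag_l$. For the converse, different $\kappa$ give different monomials in the $t_i$. So each term satisfies the inequality separately, which is the required divisibility.
\end{proof}

A \textbf{certificate} for $B$ is a tuple of polynomials $H_1,\dots,H_n$ such that $H_j$ is $(B,-e_j)$-regular, $H_j(0)=1$, and $H_j$ is identically $1$ on the $y_l$-axis for each $l\neq j$.

\begin{Lemma}\label{cert}
A matrix with a certificate is bounded.
\end{Lemma}
\begin{proof}
Take a simple solution for $(B,h)$ and put $z_i=\eta_iR_i\in\C(s)$. At an $l$-particle of colour $a$, the tuple $z$ is an $(l,a)$-germ. So $H_j(z)$ has order at least $a\delta_{jl}$ there. Let $M$ be the maximum of $[-\kappa\cdot h]_+$ over the exponents $\kappa$ of $H_j$. Then $s^MH_j(z)$ is a polynomial divisible by $Q_j$.

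Let $h=0$, so that $M=0$. Suppose that simple solutions converge to a point with $\eta_i=0$ for all $i\neq k$, and let $j\neq k$. On a fixed circle that encloses all limiting particles, $z_k$ is bounded and the other $z_i$ tend to $0$ uniformly. Hence $H_j(z)\to1$ uniformly on the circle. By Rouch\'e's theorem $Q_j$ has no root. So $B$ is clean.

Now let $h$ be arbitrary and $c_\m\neq0$. Then there are simple solutions converging to $o$. On the unit circle, $s^MH_j(z)\to s^M$ uniformly. Hence $\nu_j=\deg Q_j\leq M$. This leaves finitely many types $\m$.
\end{proof}

\begin{Proposition}\label{closure}
(i) If $B^\top$ is clean and the $F^{B^\top}_{-e_j}$ are polynomials, then $B$ has a certificate with $H_j|_{y_j=0}=1$. In particular, $B$ is bounded if and only if $B^\top$ is.

(ii) If $B$ is SSS and bounded, then $\mu_kB$ is bounded.

(iii) A triangular extension of two bounded matrices is bounded.
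\end{Proposition}
\begin{proof}
Throughout, we specialize $p_{l,a}$ to $\binom{r_l}{a}$, so that $Z_l=(1+u)^{r_l}$. Lemma \ref{string} shows that $F_g^{B^\top}$ is then $(B,g)$-regular whenever it is a polynomial.

(i) Take $H_j=F^{B^\top}_{-e_j}$. For a type without $j$-particles, the equations are the same as for $h=0$. So $H_j|_{y_j=0}=1$ by Theorem \ref{main}(i). Lemma \ref{cert} gives the second assertion.

(ii) By (i), $B^\top$ is bounded. Put $B'=\mu_kB$ and fix $j$. Choose $g$ whose mutation with respect to $B^\top$ is $g'=-e_j$. Let $F=F_g^{B^\top}$, and let $H_j=\widetilde F$ be the polynomial that Theorem \ref{main}(ii) attaches to $B^\top$ and $g$. We show that the $H_j$ form a certificate for $B'$.

The constant term of $H_j$ is $1$. If $j\neq k$, then $\alpha=\gamma=0$ for $\kappa=0$, so $H_j=1$ on the $y_k$-axis. If $l\neq j,k$, the terms on the $y_l$-axis come from the numbers $d'_\m$ for types with only $l$-particles. Since $g'_l=0$, the equations for these types say $\eta_l=-1$. So $d'_\m=0$ for such $\m\ne0$.

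Regularity in direction $k$ is visible in the definition of $\widetilde F$. Let $l\neq k$, and let $z'$ be one of the general germs of Lemma \ref{germ} for $B'$. Define $z$ by inverting \eqref{muty} for $B^\top$:
\[z_k=1/z_k',\qquad z_i=z_i'\,z_k^{-r_k[b_{ik}]_+}(1+z_k)^{r_kb_{ik}}\quad(i\neq k).\]
Then $\ord z_k=r_lb_{kl}$ and $\ord(1+z_k)=-r_l[-b_{kl}]_+$. By \eqref{mutB}, $\ord z_i=r_lb_{il}$ for all $i$.

Next, $z_l/z_l'$ is a power of $1+z_k^{-1}$ if $b_{lk}>0$, is a power of $1+z_k$ if $b_{lk}<0$, and is $1$ if $b_{lk}=0$. Since $B$ is SSS, it takes the value $1$ at $s=0$ in each case. Thus $z$ is an $(l,r_l)$-germ for $B$. By \eqref{key} and Lemma \ref{germ},
\[\ord H_j(z')\geq-r_l\big(g_l+r_kg_k[-b_{kl}]_++r_k[g_k]_+b_{kl}\big)=-r_lg'_l.\]
So $H_j$ is regular in direction $l$. Lemma \ref{cert} finishes the proof.

(iii) By (i), the two blocks have certificates $(H_i)_{i\in I_1}$ and $(K_j)_{j\in I_2}$ with $H_i|_{y_i=0}=1$ and $K_j|_{y_j=0}=1$. For $j\in I_2$ put
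\[H_j=K_j(\tilde y),\qquad \tilde y_q=y_q\prod_{i\in I_1}H_i^{-b_{qi}}\quad(q\in I_2).\]
These are polynomials, and $H_j|_{y_j=0}=1$. Let $z$ be an $(l,a)$-germ for $B$.

If $l\in I_1$, then $\ord H_i(z)\geq a\delta_{il}$ for $i\in I_1$. Hence all $\tilde z_q$ are holomorphic, and so is $H_j(z)$ for $j\in I_2$.

If $l\in I_2$, then $z_i$ and $H_i(z)$ are holomorphic for $i\in I_1$. When $b_{li}\neq0$, the germ $z_i$ vanishes, so $H_i(z)$ takes the value $1$. Hence $\tilde z$ is an $(l,a)$-germ for $B_2$, and $\ord H_j(z)\geq a\delta_{jl}$ for $j\in I_2$.

By Lemma \ref{germ} we have a certificate for $B$.
\end{proof}

\begin{Lemma}\label{sign}
If $B$ and $-B$ are clean, then $B$ is SSS.
\end{Lemma}
\begin{proof}
Suppose that $b_{ij}<0$ and $b_{ji}\leq0$. Take one $i$-particle and one $j$-particle, both of colour $1$, and $h=0$. Then
\[\eta_i=-(s_i-s_j)^{-b_{ij}},\qquad \eta_j=-(s_j-s_i)^{-b_{ji}}.\]
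As the particles collide, $\eta_i\to0$ and $\eta_j$ converges. This contradicts cleanness for the index $k=j$. So $b_{ij}<0$ implies $b_{ji}>0$. Applying this to $-B$ gives the converse.
\end{proof}

\subsection{Positivity and totality}
\begin{Theorem}\label{final}
Consider a seed $(X,Y,B,Z)$ over any semifield. Assume that (a) $n\leq3$, or (b) $B$ is skew-symmetrizable, or (c) $B\in\mathscr C$. Then every cluster monomial reached by an admissible sequence lies in $\N\P[X^{\pm1}]$. In case (c), $B$ is TSSS and bounded.
\end{Theorem}
\begin{proof}
By Theorem \ref{path}, it suffices to show that all matrices along an admissible sequence are clean.

(b) Mutation preserves a symmetrizer, and Proposition \ref{energy} applies with equality. This also covers $n\leq2$.

(a) Let $n=3$. Replace $Y$ by $Y^{-1}$, $B$ by $-B$, and each $Z_k(u)$ by $u^{r_k}Z_k(1/u)$. This operation commutes with mutation and changes no cluster variable. We may therefore assume that $\det B\geq0$. By \eqref{mutB}, $\mu_kB$ is obtained from $B$ by elementary row and column operations and two sign changes. So all matrices along the sequence have the same determinant.

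It remains to apply Proposition \ref{energy} to an SSS matrix with $\det B\geq0$. If $B$ is acyclic, number the indices so that $b_{ij}\geq0$ for $i<j$, and take $\lambda_1\gg\lambda_2\gg\lambda_3$. Otherwise, number them so that $b_{12},b_{23},b_{31}>0$, and put
\[\lambda_1=1,\qquad\lambda_2=b_{12}/|b_{21}|,\qquad\lambda_3=\lambda_2b_{23}/|b_{32}|.\]
Two of the three required inequalities are equalities. The third is equivalent to
\[b_{12}b_{23}b_{31}-|b_{21}b_{32}b_{13}|=\det B\geq0.\]

(c) We show that every $B\in\mathscr C$ has the following property: $B$ and $-B$ are bounded. By Lemma \ref{sign}, such a matrix is SSS. By Proposition \ref{closure}(ii) and (iii), the property is preserved by mutations and triangular extensions. For $-B$, one exchanges the roles of $I_1$ and $I_2$.

It remains to treat a reddening skew-symmetrizable $B$. All its mutations are clean by (b). Theorem \ref{main} then shows that the $F^B_{-e_j}$ are polynomials. By Proposition \ref{closure}(i) and Lemma \ref{cert}, $B^\top$ and $B$ are bounded.

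Let $D$ be a symmetrizer. Then $-B^\top=DBD^{-1}$, and $h\mapsto Dh$ intertwines the rules \eqref{muth} for these two matrices. So $-B^\top$ is reddening as well. Hence $-B^\top$ and $-B$ are bounded.
\end{proof}

\begin{Remark}\label{limit}
Not every SSS matrix is clean. Let $b_{12}=b_{23}=b_{31}=10$ and $b_{21}=b_{32}=b_{13}=-11$. Take one particle of colour $1$ for each index, and let the three collide at comparable distances. Then all $\eta_i$ tend to $0$. In this example $-B$ is clean, which is why case (a) goes through.

A larger matrix may contain both this matrix and its negative as principal submatrices. Then neither sign is clean, and our method does not apply. This is the obstacle to treating all TSSS matrices.
\end{Remark}

\section{A strongly positive basis}

\begin{Proposition}\label{product}
Let $B$ be clean and $h,g\in\Z^n$. There are integers $a_\m\geq0$ such that
\[F_hF_g=\sum_\m a_\m\,p^\m y^{\nu(\m)}F_{h+g+B\nu(\m)}.\]
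\end{Proposition}
\begin{proof}
Fix a type $\mathbf n$ with $N$ particles. In $R_k$, replace $s^{h_k}$ by $s^{h_k}(s-\epsilon)^{g_k}$. Let $\mathcal V_{\mathbf n}$ be the closure of the set of solutions $(\epsilon,P,\eta)$ in which $0$, $\epsilon$ and the particles are all distinct. It is irreducible of dimension $N+1$. Lemma \ref{split} holds for it, with the same proof.

By cleanness, all particles are at $0$ or $\epsilon$ wherever $\eta=0$. So the map $(\epsilon,\eta)$ has a local degree $\delta$ at the origin. We compute $\delta$ in two ways.

First use the fibre over $(\epsilon_0,0)$, with $\epsilon_0\neq0$ small. Lemma \ref{split} and (D1)--(D3) give
\[\delta=\sum_{\mathbf n_1+\mathbf n_2=\mathbf n}c^h_{\mathbf n_1}c^g_{\mathbf n_2},\]
where the superscript records the vector.

Next use (D4). Let $W$ be a component of $\{\epsilon=0\}$. Let $\m$ be the type of the particles that are at $0$ at a general point of $W$, and put $f=h+g+B\nu(\m)$. Denote the remaining configuration by $\widetilde P$, and write $\eta_k=\tilde\eta_k+\widetilde P_k\xi_k$ by division.

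Pass to the limit in the equations of the remaining particles. This shows that $(\widetilde P,\tilde\eta)\in V_{\mathbf n-\m}(B,f)$. Hence $W$ is contained in
\[W_\m\cong V_{\mathbf n-\m}(B,f)\times\{\xi\},\]
where $\xi$ ranges over an affine space whose dimension is the number of particles of $\m$. Both $W$ and $W_\m$ are irreducible of dimension $N$, so $W=W_\m$. On $W_\m$, the ideal of $\eta$ is generated by $\tilde\eta$ and $\xi$. So the local degree of $\eta|_{W_\m}$ at the origin is $c^f_{\mathbf n-\m}$.

At a general point of $W_\m$ the remaining particles are distinct and non-zero. By Lemma \ref{split}, $\mathcal V_{\mathbf n}$ is there the product of $\mathcal V_\m$ and a manifold. Under this splitting, $W_\m$ corresponds to the locus where $\epsilon=0$, the particles of $\m$ are at $0$, and their $\eta$ is arbitrary. Let $a_\m$ be the order of $\epsilon$ on $\mathcal V_\m$ along this locus, or $0$ if the locus is not contained in $\mathcal V_\m$. This number does not depend on $\mathbf n$. By (D4),
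\[\delta=\sum_\m a_\m\,c^{\,h+g+B\nu(\m)}_{\mathbf n-\m}.\]
Multiply both expressions for $\delta$ by $p^{\mathbf n}y^{\nu(\mathbf n)}$ and sum over $\mathbf n$.
\end{proof}

\begin{Theorem}\label{basis}
Assume one of the hypotheses of Theorem \ref{final}. In case (a), normalize the sign of $B$ as in its proof. Let $\mathcal B=\{\beta_h: F_h\text{ is a polynomial}\}$.

(i) $\mathcal B$ is unchanged by admissible mutation sequences. It contains all cluster monomials so reached, and its elements are positive Laurent polynomials in all these clusters. In case (c), $h$ runs through the whole of $\Z^n$.

(ii) A product of two elements of $\mathcal B$ is a finite $\N\P$-linear combination of elements of $\mathcal B$.

(iii) Suppose that the $y_j$ and the $p_{k,a}$ with $0<a<r_k$ freely generate the group $\P$, as they do for principal coefficients. Then $\mathcal B$ is a $\Z\P$-basis of the algebra that it spans.
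\end{Theorem}
\begin{proof}
Part (i) follows from Theorem \ref{path} and the proof of Theorem \ref{final}.

For (ii), suppose that $F_h$ and $F_g$ are polynomials. In Proposition \ref{product} all coefficients are non-negative, and every $F_f$ has constant term $1$. So the sum is finite, and every series that occurs in it is a polynomial. Substitute $\hat y$ for $y$, multiply by $X^{h+g}$, and use $\hat y^\nu=y^\nu X^{B\nu}$.

For (iii), note that up to a factor in $\P$, the element $\beta_h$ equals $X^h$ plus terms of higher total degree in $y$. The part of lowest degree in $y$ of a non-trivial linear relation would be a non-trivial relation among distinct monomials $X^h$. This is impossible.
\end{proof}

We do not claim that the span of $\mathcal B$ is the whole upper cluster algebra, and we have not compared $\beta_h$ with the polytope functions of \cite{LP} or with theta functions.

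\begin{thebibliography}{GHKK}
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, Duke Math. J. 126 (2005), 1--52.
\bibitem[BLM]{BLM} A. Burcroff, K. Lee and L. Mou, Positivity of generalized cluster scattering diagrams, arXiv:2503.03719.
\bibitem[CL]{CL} P. Cao and F. Li, Uniformly column sign-coherence and the existence of maximal green sequences, arXiv:1712.00973.
\bibitem[CS]{CS} L. Chekhov and M. Shapiro, Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables, IMRN 2014, 2746--2772.
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, Quivers with potentials and their representations II, J. Amer. Math. Soc. 23 (2010), 749--790.
\bibitem[F1]{F1} J. Fei, Combinatorics of $F$-polynomials, IMRN 2023, 7578--7615.
\bibitem[F2]{F2} J. Fei, Theta functions and intrinsic mirrors of Laurent phenomenon algebras, arXiv:2611.32571.
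\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. 15 (2002), 497--529.
\bibitem[FZ4]{FZ4} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. 143 (2007), 112--164.
\bibitem[Fu]{Fu} W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018), 497--608.
\bibitem[HL]{HL} M. Huang and F. Li, Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials, Adv. Math. 340 (2018), 221--283.
\bibitem[KY]{KY} S. Keel and T. Y. Yu, The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus, Ann. of Math. 198 (2023), 419--536.
\bibitem[LP]{LP} F. Li and J. Pan, Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes, arXiv:2201.01440.
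\bibitem[LS]{LS} K. Lee and R. Schiffler, Positivity for cluster algebras, Ann. of Math. 182 (2015), 73--125.
\bibitem[Mu]{Mu} D. Mumford, Algebraic Geometry I: Complex Projective Varieties, Springer, 1976.
\bibitem[MV]{MV} E. Mukhin and A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004), 111--163.
\bibitem[N]{N} T. Nakanishi, Structure of seeds in generalized cluster algebras, Pacific J. Math. 277 (2015), 201--217.
\end{thebibliography}
\end{document}
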